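\documentclass[12pt,reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title[The non-normal Beckmann--Black problem]{The non-normal Beckmann--Black problem via weak approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a field $k$, a finite group $G$, and a finite separable field extension $F/k$, we construct a finite separable extension $E/k(T)$ with automorphism group $G$ and $E \cap \overline{k} = k$, which is unramified at $T=0$ and all of whose specializations there are $F/k$. This contains both parts of Legrand's theorem on a variant of the Beckmann--Black problem, and requires no relation between $F/k$ and $G$. The proof is the same for all fields and does not use Hilbert's irreducibility theorem: we choose two polynomials by weak approximation, and bound the automorphism group by counting embeddings into $k((1/T))$. We also shorten the application to division rings.
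\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

It is not known whether all finite groups are Galois groups over $\mathbb{Q}$, but they are all automorphism groups of number fields. This was stated by E. Fried and Koll\'ar \cite{FK78} and proved by M. Fried \cite{Fri80} by means of Hilbert's irreducibility theorem. Takahashi \cite{Tak80} treated all global fields, Geyer \cite{Gey83} gave an elementary argument over $\mathbb{Q}$, and Legrand and Paran \cite{LP18} treated all Hilbertian fields. A group-theoretic approach, through normalizer quotients of symmetric groups, is due to Entin and Tsang \cite{ET24, Ent24}.

On the geometric side, Deschamps and Legrand \cite{DL21} showed that, for any field $k$, each finite group is the automorphism group of a finite separable extension $E/k(T)$ with $E \cap \overline{k} = k$. See \cite{FLP19} for a version with embedding problems, and \cite{Bra23} for automorphism groups of curves.

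\subsection{Extensions with a prescribed fiber} \label{ssec:intro_1}

Let $E/k(T)$ be finite and separable, and let $B$ be the integral closure of $k[T]$ in $E$. The {\it specializations} of $E/k(T)$ at $0$ are the residue extensions $(B/\mathfrak{P})/k$ at the prime ideals $\mathfrak{P}$ of $B$ above $\langle T \rangle$. The Beckmann--Black problem (see \cite{Bec94, Deb99}) is to obtain a given Galois extension of $k$ by specializing a Galois extension $E/k(T)$ with the same group and with $E \cap \overline{k} = k$. This can be done over ample fields \cite{CT00, MB01}, and is open over $\mathbb{Q}$. Legrand \cite{Leg21} proved that it can be done over any field if $E/k(T)$ is allowed to be non-normal. We give a short proof of his result, in the following stronger form.

\begin{theorem} \label{thm:main}
Let $k$ be a field, $G$ a finite group, and $F/k$ a finite separable field extension. Then some finite separable field extension $E/k(T)$ has the following three properties:

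\noindent
{\rm (1)} $\Aut(E/k(T)) \cong G$,

\noindent
{\rm (2)} $E \cap \overline{k} = k$,

\noindent
{\rm (3)} $\langle T \rangle$ is unramified in $E/k(T)$, and every specialization at $0$ is isomorphic to $F/k$.
\end{theorem}

Part (1) of \cite[Theorem 1.1]{Leg21} is the special case where $F/k$ is Galois and $\Gal(F/k)$ is a subgroup of $G$. Part (2) of that theorem assumes $\Aut(F/k) = G$, and asks for an unramified prime with residue field $F$ at only one point of the fiber. It is therefore a special case too.

We keep the outline of \cite{LP18, Leg21}, which goes back to \cite{Fri80}: take an extension $M$ with symmetric Galois group, and adjoin to it a root of a polynomial $Q$ defined over the fixed field of $G$. In \cite{Leg21}, this is carried out over $k(X,T)$, and a specialization lemma based on Hilbert's irreducibility theorem is used to return to one variable. That proof also needs a reduction to infinite $k$, a solution to the Beckmann--Black problem for symmetric groups, two lemmas on cubic trinomials, and separate constructions for the two parts of the theorem.

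Two changes make all of this unnecessary. Firstly, we put $F$ into the local behavior of $Q$ at $0$, rather than into $M$. The field $M$ then need not depend on $F$. Secondly, we choose the behavior of $Q$ at $\infty$ so that $E$ has exactly $|G|$ embeddings into $k((1/T))$. This one count gives both (1) and (2).

Our only tool is Lemma \ref{lem:approx}, a standard consequence of weak approximation and of Krasner's continuity principle; we include its proof. Producing symmetric groups from local factorizations, as in Lemma \ref{lem:sym}, is a classical device, familiar from van der Waerden's {\it Algebra}. The closest precedent for avoiding Hilbert's theorem is \cite{Gey83}. We know that paper and \cite{Tak80} only through the accounts in \cite{LP18, Leg21}, and claim no priority for the general idea of excluding automorphisms by local conditions.

\subsection{Application to division rings} \label{ssec:intro_2}

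For an automorphism $\sigma$ of a division ring $H$, let $H(T,\sigma)$ be the division ring of right fractions of the polynomial ring $H[T,\sigma]$, in which $Ta = \sigma(a)T$ for $a \in H$. The case $F=k$ of Theorem \ref{thm:main} implies the next statement, which is \cite[Theorem 1.2]{Leg21}.

\begin{theorem} \label{thm:skew}
If $\sigma$ has finite order, then each finite group is the automorphism group of a finite extension of division rings $\mathcal{E}/H(T,\sigma)$.
\end{theorem}

As in \cite{Leg21}, we follow Behajaina \cite{Beh21} in extending scalars from a central subfield. The deduction, given in \S\ref{sec:skew}, uses no Galois theory of division rings.

\section{Preliminaries on completions and approximation} \label{sec:prelim}

\subsection{Completions} \label{ssec:prelim_1}

Set $K = k(T)$, and let $L/K$ be a finite separable extension. A {\it place} $w$ of $L$ is a normalized discrete valuation which is trivial on $k$, and $L_w$ is the corresponding completion. The field $K$ has infinitely many places. Two of them are $0$ and $\infty$, with $K_0 = k((T))$ and $K_\infty = k((1/T))$. We use three textbook facts.

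\vspace{1mm}

\noindent
(A) {\it Weak approximation} \cite[XII, Theorem 1.2]{Lan02}. For a finite set $S$ of places of $L$, the field $L$ is dense in $\prod_{w \in S} L_w$.

\vspace{1mm}

\noindent
(B) {\it Hensel's lemma} \cite[XII, Proposition 7.6]{Lan02}. Let $O$ be a complete discrete valuation ring. If $f \in O[Y]$ and $a \in O$ satisfy $|f(a)| < |f'(a)|^2$, then $f$ has a root $b \in O$ with $|b-a| \leq |f(a)|/|f'(a)|^2$.

\vspace{1mm}

\noindent
(C) {\it Completions of an extension} \cite[II, \S3, Theorem 1]{Ser79}. For a place $v$ of $K$, we have $L \otimes_K K_v \cong \prod_{w \mid v} L_w$, and $L_w/K_v$ has the same ramification index and residue extension as $w/v$.

\vspace{1mm}

{\it Embeddings} into $K_v$ are always $K$-embeddings. We call $v$ {\it totally split} in $L$ if there are $[L:K]$ embeddings $L \to K_v$. They then give an isomorphism $L \otimes_K K_v \cong K_v^{[L:K]}$. So, by (C), these embeddings correspond bijectively to the places $w \mid v$, and each identifies the corresponding $L_w$ with $K_v$.

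For $j \geq 2$, we fix a separable field extension $K_{v,j}/K_v$ of degree $j$. For example, one can adjoin a root of $Y^j + \pi Y + \pi$, with $\pi$ a uniformizer: this polynomial is Eisenstein and has non-zero derivative.

\subsection{Polynomials with prescribed local factorizations} \label{ssec:prelim_2}

An {\it \'etale algebra} over a field is a finite product of finite separable field extensions.

\begin{lemma} \label{lem:approx}
Let $S$ be a non-empty finite set of places of $L$, let $d \geq 1$, and let $A_w$ be an \'etale $L_w$-algebra of dimension $d$ for each $w \in S$. There is a monic separable $f \in L[Y]$ of degree $d$ such that $L_w[Y]/(f) \cong A_w$ for every $w \in S$.
\end{lemma}

\begin{proof}
Fix $w \in S$. In each field factor of $A_w$, choose an integral primitive element $a_i$ over $L_w$. Translating the $a_i$ by elements of the infinite valuation ring of $L_w$, we make their minimal polynomials pairwise distinct. The product $f_w$ of these polynomials is separable of degree $d$, and $a = (a_i)_i$ generates $A_w$ by the Chinese remainder theorem.

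Let $f \in L_w[Y]$ be monic of degree $d$. As $f$ tends to $f_w$, we have $f(a_i) \to 0$ and $f'(a_i) \to f_w'(a_i) \neq 0$. By (B), applied in each factor, $f$ thus has a root $b \in A_w$ which tends to $a$. For $f$ close enough to $f_w$, the elements $1, b, \dots, b^{d-1}$ still form a basis of $A_w$, and so $Y \mapsto b$ is an isomorphism $L_w[Y]/(f) \to A_w$. In particular, $f$ is separable. By (A), some $f \in L[Y]$ is close enough to all the $f_w$ at once.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

We apply Lemma \ref{lem:approx} twice, first over $K = k(T)$ and then over a finite extension of $K$.

\subsection{A symmetric extension} \label{ssec:proof_1}

\begin{lemma} \label{lem:sym}
For every prime number $p$, there is a Galois extension $M/K$ of group $S_p$ in which $0$ and $\infty$ are totally split.
\end{lemma}

\begin{proof}
Pick two further places $v_1 \neq v_2$ of $K$. Apply Lemma \ref{lem:approx} to the algebras
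$$K_0^p, \qquad K_\infty^p, \qquad K_{v_1,p}, \qquad K_{v_2,2} \times K_{v_2}^{p-2},$$
and let $M$ be the splitting field over $K$ of the resulting polynomial $P$. As $P$ splits over $K_0$ and $K_\infty$, the places $0$ and $\infty$ are totally split in $M$. As $P$ is irreducible over $K_{v_1}$, the group $\Gal(M/K) \leq S_p$ is transitive, and so contains a $p$-cycle. It also contains the Galois group of $P$ over $K_{v_2}$, which is generated by a transposition. Since $p$ is prime, these two permutations generate $S_p$.
\end{proof}

\subsection{Construction of $E$} \label{ssec:proof_2}

Fix a prime number $p > |G|$ and a field $M$ as in Lemma \ref{lem:sym}. View $G$ as a proper subgroup of $\Gal(M/K) = S_p$, and let $L \neq K$ be its fixed field. For $v \in \{0, \infty\}$, all $K$-conjugates of $M$ in an algebraic closure of $K_v$ lie in $K_v$. Hence, $v$ is totally split in $L$, and each embedding $L \to K_v$ has exactly $|G|$ extensions $M \to K_v$.

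Fix one embedding $\lambda_1 : L \to K_\infty$, and set $d = 3[F:k]$, so that $d-1 \geq 2$. Note that $F((T)) = F \otimes_k K_0$ is a separable field extension of $K_0$ of degree $[F:k]$. Lemma \ref{lem:approx}, applied to the places of $L$ above $0$ and $\infty$, provides a monic separable $Q \in L[Y]$ of degree $d$ with
\begin{align}
K_0[Y]/(\lambda Q) &\cong F((T))^3 && \text{for every } \lambda : L \to K_0, \label{eq:zero} \\
K_\infty[Y]/(\lambda Q) &\cong K_\infty \times K_{\infty, d-1} && \text{for } \lambda = \lambda_1, \label{eq:one} \\
K_\infty[Y]/(\lambda Q) &\cong K_{\infty, d} && \text{for every other } \lambda : L \to K_\infty. \label{eq:none}
\end{align}
Here $\lambda Q$ is obtained by applying $\lambda$ to the coefficients of $Q$. We set
$$E = M[Y]/(Q).$$
Since $L \neq K$, there is an embedding $\lambda$ as in \eqref{eq:none}. It extends to $M$, and $\lambda Q$ is irreducible over $K_\infty$, so $Q$ is irreducible over $M$. Thus $E$ is a field, finite and separable over $K$.

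\subsection{Verification of the three properties} \label{ssec:proof_3}

\begin{proof}[Proofs of {\rm (1)} and {\rm (2)}]
An embedding $E \to K_\infty$ consists of an embedding $\mu : M \to K_\infty$ together with a root of $\mu Q$ in $K_\infty$. By \eqref{eq:one} and \eqref{eq:none}, there is exactly one such root if $\mu$ extends $\lambda_1$, and there is none otherwise. Therefore, {\it $E$ has exactly $|G|$ embeddings into $K_\infty$.} Let $\iota$ be one of them.

The embeddings $\iota \circ \tau$, for $\tau \in \Aut(E/K)$, are pairwise distinct, so $|\Aut(E/K)| \leq |G|$. On the other hand, $G$ fixes $Q$, and so acts faithfully on $E$ through its action on $M$. This proves (1). As $k$ is algebraically closed in $K_\infty = k((1/T))$, the existence of $\iota$ proves (2).
\end{proof}

\begin{proof}[Proof of {\rm (3)}]
Since $0$ is totally split in $M$, condition \eqref{eq:zero} gives
$$E \otimes_K K_0 \, \cong \prod_{\mu : M \to K_0} K_0[Y]/(\mu Q) \, \cong \, F((T))^{3 \cdot p!}.$$
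By (C), every completion of $E$ above $0$ is then isomorphic to $F((T))$ over $k((T))$. This extension is unramified with residue extension $F/k$, and (3) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:skew}} \label{sec:skew}

Let $n$ be the order of $\sigma$, and let $k$ be the field of central elements of $H$ fixed by $\sigma$. We view $D = H(T,\sigma)$ inside the division ring $H((T,\sigma))$ of twisted Laurent series. The field $\Omega = k((T^n))$ is central in $H((T,\sigma))$. In this section, we set $K = k(T^n) \subseteq D \cap \Omega$.

\begin{lemma} \label{lem:disjoint}
The multiplication map $D \otimes_K \Omega \to H((T,\sigma))$ is injective.
\end{lemma}

\begin{proof}
Suppose $\sum_i d_i \omega_i = 0$, where $d_i \in D$ and the $\omega_i \in \Omega$ are linearly independent over $K$. Multiplying on the right by a common denominator, we may assume $d_i \in H[T,\sigma]$. Let $b$ run through a $k$-basis of $H$, and $j$ through $\{0, \dots, n-1\}$. The elements $bT^j$ span $H[T,\sigma]$ over $k[T^n]$, and comparing coefficients shows that they are linearly independent over $\Omega$. Writing $d_i = \sum_{b,j} bT^j c_{i,b,j}$ with $c_{i,b,j} \in k[T^n]$, we get $\sum_i c_{i,b,j} \omega_i = 0$ for all $b$ and $j$. Hence, all $c_{i,b,j}$ vanish, and so do all $d_i$.
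\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
Let $G$ be a finite group. Theorem \ref{thm:main}, with $F=k$ and the variable $T^n$, gives an extension $E = K(y)$ with $\Aut(E/K) \cong G$. By property (3) and (C), the minimal polynomial of $y$ over $K$ splits as $\prod_i (Y-y_i)$ with $y_i \in \Omega$. We may thus assume $E \subseteq \Omega$.

By Lemma \ref{lem:disjoint}, $\mathcal{E} = D \otimes_K E$ is a subring of $H((T,\sigma))$ with $\mathcal{E} \cap \Omega = E$. It has no zero divisors and has finite dimension over $D$, so it is a division ring. The map $\tau \mapsto {\rm id} \otimes \tau$ embeds $\Aut(E/K)$ into $\Aut(\mathcal{E}/D)$. Conversely, let $\varphi \in \Aut(\mathcal{E}/D)$. As the $y_i$ are central, we have $\prod_i (\varphi(y) - y_i) = 0$. Hence, $\varphi(y)$ is one of the $y_i$, and so lies in $\mathcal{E} \cap \Omega = E$. Thus $\varphi$ restricts to some $\tau \in \Aut(E/K)$, and $\varphi = {\rm id} \otimes \tau$. We conclude that $\Aut(\mathcal{E}/D) \cong G$.
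\end{proof}

\end{document}
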